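\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wcw}{\wedge\cdots\wedge}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\title[Fast response without holonomy]{A short proof of the fast response formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ni's fast response formula for the unstable contribution to the linear response of a hyperbolic attractor.
The first- and second-order tangent equations conserve a linear functional, so Ni's sum telescopes to a Birkhoff sum.
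The same functional defines a divergence operator which commutes with the dynamics.
We show that this operator has mean zero by moving tangential components backward and normal components forward.
The proof uses neither stable holonomy nor any formula for the conditional SRB densities.
It covers every unstable dimension, and it needs only a $C^2$ map and a $C^1$ perturbation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results of the paper}
\hfill\vspace{0.1in}

The difficult part of the linear response of a hyperbolic attractor is the unstable contribution,
\[
  U.C.^W=\rho(\psi\,\dv^u_\sigma X^u).
\]
Here $\rho$ is the SRB measure, $\psi$ is a finite time sum of the observable, and $X^u$ is the unstable component of the perturbation $X$.
The difficulty is that $X^u$ is in general not differentiable, even along unstable manifolds.
The main theorem of Ni \cite{fr} evaluates this quantity on one typical orbit:
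\[
  U.C.^W=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\ip{\tilde\beta r_n,\tilde e_{n+1}},
  \quad\textnormal{where}\quad r_{n+1}=P^\perp\tilde\beta r_n .
\]
All symbols are defined in section~\ref{s:prep}.
We prove this theorem in four steps.

\begin{enumerate}
\item
Find a linear functional conserved by the tangent equations (lemma~\ref{l:conserve}).
Applied to a vector field $Y$ and its derivative, it gives a function $DY$ such that $D(f_*Y)\circ f=DY$.
\item
Show that $\rho(DZ)=0$ for differentiable fields $Z$ tangent to the unstable manifolds, by pulling $Z$ backward (lemma~\ref{l:tangent}).
\item
Show that $\rho(DY)=0$ in general, by pushing $Y$ forward and discarding its tangential part at each step (proposition~\ref{p:zero}).
The product rule then gives $DX=\dv^u_\sigma X^u$.
\item
Use the conserved functional to telescope Ni's sum to the Birkhoff sum of $\psi\,DX$ (theorem~\ref{t:main}).
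\end{enumerate}

We take from the literature only the unstable manifold theorem, the defining property and the ergodicity of the SRB measure, and Birkhoff's theorem.
In particular, the existence of $\dv^u_\sigma X^u$ as a function is proved here.

Section~\ref{s:prep} fixes the setting.
Section~\ref{s:linear} contains the linear algebra, section~\ref{s:div} identifies the unstable divergence, and section~\ref{s:fast} proves the theorem.
Section~\ref{s:discuss} compares the argument with the earlier ones.

\subsection{Literature review}
\hfill\vspace{0.1in}

Ruelle proved linear response for hyperbolic attractors, and showed that the unstable divergence is a H\"older function \cite{Ruelle97,Ruelle03}.
Related expressions, in terms of the derivative of the SRB potential, were given by Gou\"ezel and Liverani \cite{GL} and by Jiang \cite{Jiang}.
Ni's proof of the fast response formula \cite{fr} writes $\dv^uX^u$ as the derivative of a volume ratio under stable holonomy.
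It expands this derivative and that of the conditional density into series, and then regroups the terms into a recursion.

The closest work to ours is by Ni and Tong \cite{NT}, whose argument is the simplest complete one that we know.
They proved the equivariant divergence formula, which in our notation is $\dv^u_\sigma X^u=DX$, and showed its equivalence with the fast response formula.
The operator $D$ and the link between the two formulas are thus due to them, and our covector $\nu$ is an adjoint shadowing covector in the sense of \cite{asl}.
Their direct proof differentiates a transfer operator built from the stable holonomy, as does their proof for flows \cite{NTflow}.
A shorter derivation by the Leibniz rule appears in \cite[section 3.2]{far}.
It is presented there as formal: it differentiates $X^s$, and it leaves unproved a limit related to absolute continuity.

Repeated orthogonal projection comes from the space-split method of Chandramoorthy and Wang \cite{CW}, extended to all unstable dimensions by \'Sliwiak and Wang \cite{SW}.
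They used it to obtain a decomposition of the perturbation that is differentiable along unstable manifolds.
This leads to a different response formula, which involves the gradient of the conditional density.
The contraction estimate in lemma~\ref{l:contract} is a matrix version of Ni's stability lemma \cite{fr}.

Our contribution is the argument of section~\ref{s:div}.
It verifies the divergence formula from the equivariance of $D$, without computing the derivative of $X^u$, of a holonomy, or of a density.

\section{Preparations}
\label{s:prep}

\subsection{Hyperbolicity and notations}
\hfill\vspace{0.1in}

Let $f$ be a $C^2$ diffeomorphism of a smooth Riemannian manifold $\cM$, and let $K$ be a transitive Axiom A attractor of $f$.
Write $f_*$ for the differential, and $T_K\cM=V^u\oplus V^s$ for the continuous invariant splitting, with $u=\dim V^u\ge1$.
For some $0<\lambda<1$,
\[
  \|f_*^n|V^s\|,\ \|f_*^{-n}|V^u\|\le C\lambda^n\quad\textnormal{for all } n\ge0 .
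\]
Constants $C$ may change from line to line, but they do not depend on the step number or on the point of $K$.
We write $x_n=f^nx_0$, and a subscript $n$ on a field means its value at $x_n$.
The derivative of a function $\phi$ along $Y$ is $Y(\phi)$.

Let $P^u,P^s$ be the projections of the splitting, and put $y^u=P^uy$ and $y^s=P^sy$.
Let $P^\parallel$ be the orthogonal projection onto $V^u$, and put $P^\perp=I-P^\parallel$.
Let $\nabla$ be the Levi-Civita connection.
The Hessian $\nabla f_*$ is the continuous tensor determined by
\begin{equation}\label{e:leibniz}
  \nabla_{f_*w}(f_*Y)=f_*\nabla_wY+(\nabla_wf_*)Y .
\end{equation}
It is symmetric, $(\nabla_wf_*)y=(\nabla_yf_*)w$, because $\nabla$ has no torsion and $f_*$ preserves Lie brackets.

We use two standard facts.
\begin{itemize}
\item[(H1)]
\emph{Unstable manifolds} \cite[chapter 6]{Shub}.
The local unstable manifolds are $C^2$ discs tangent to $V^u$, which vary continuously in the $C^2$ topology.
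They lie in $K$, since $K$ is an attractor.
Hence $P^\perp$ is $C^1$ along each of them, and its derivative is continuous on $K$.
In particular, $\|\nabla_wP^\perp\|\le C|w|$ for $w\in V^u$.
\item[(H2)]
\emph{SRB measure} \cite{Young}.
The SRB measure $\rho$ is an ergodic invariant probability whose conditional measures on unstable manifolds are absolutely continuous.
That is, $K$ is covered by finitely many relatively open \emph{boxes}.
Each box is the disjoint union of a continuous family of open unstable discs $\cV_a$, called \emph{plaques}, and on the box
\[
  \rho=\int\sigma_am_a\,d\hat\rho(a).
\]
Here $m_a$ is the Riemannian volume of $\cV_a$, $\sigma_a\in L^1(m_a)$ is a probability density, and $\hat\rho$ is a finite measure.
\end{itemize}

\subsection{The unstable contribution}
\hfill\vspace{0.1in}

Let $X$ be a $C^1$ vector field, and let $\dv^u$ be the Riemannian divergence within an unstable manifold.
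The unstable divergence $\dv^u_\sigma X^u=\sigma^{-1}\dv^u(\sigma X^u)$ is taken in the sense of distributions.
Thus a bounded function $g$ equals $\dv^u_\sigma X^u$ if, on almost every plaque of every box,
\begin{equation}\label{e:weak}
  \int_{\cV_a}\big(\chi g+X^u(\chi)\big)\,\sigma_a\,dm_a=0
  \quad\textnormal{for all }\chi\in C^1_c(\cV_a).
\end{equation}
This determines $g$ up to a $\rho$-null set.
For a $C^1$ observable $\Phi$ and an integer $W\ge0$, put
\[
  \psi:=\sum_{m=-W}^W\big(\Phi\circ f^m-\rho(\Phi)\big),
  \qquad
  U.C.^W:=\rho(\psi\,\dv^u_\sigma X^u).
\]
The only property of $\psi$ that we use is that it is $C^1$.

We recall the reason for this definition, although the proof does not need it.
Suppose that $f$ is $C^3$ and mixing on $K$, that $\Phi$ is $C^2$, and that $X=\delta f\circ f^{-1}$ comes from a $C^1$ curve of $C^3$ maps.
Then Ruelle's theorem gives the linear response as a shadowing term minus $\lim_{W\to\infty}U.C.^W$.
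These are the hypotheses of \cite{fr}, and they imply ours.

\subsection{The fast response recursion}
\hfill\vspace{0.1in}

The following definitions are those of \cite{fr}.
The shadowing vector of $\psi X$ is
\[
  \tilde v_n:=\sum_{k\ge0}f_*^k(\psi X^s)_{n-k}-\sum_{k\ge1}f_*^{-k}(\psi X^u)_{n+k}.
\]
By hyperbolicity and a shift of the index,
\begin{equation}\label{e:v}
  |\tilde v_n|\le C,\qquad \tilde v_{n+1}=f_*\tilde v_n+(\psi X)_{n+1}.
\end{equation}

The inner product of $u$-vectors is $\ip{\wedge_iy_i,\wedge_jz_j}=\det\ip{y_i,z_j}$, and $f_*$ acts on every factor of a wedge product.
Let $\tilde e=e_1\wcw e_u$ be a unit $u$-vector with all $e_i\in V^u$.
Along an orbit, its sign is chosen so that $\tilde e_{n+1}=f_*\tilde e_n/\|f_*\tilde e_n\|$.
Define
\begin{align*}
  \cD^u(x)&:=\Big\{\sum_ie_1\wcw p_i\wcw e_u:\ p_i\in T_x\cM\Big\},\\
  \nabla_{\tilde e}X&:=\sum_ie_1\wcw\nabla_{e_i}X\wcw e_u,\\
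  (\nabla_yf_*)\tilde e&:=\sum_if_*e_1\wcw(\nabla_yf_*)e_i\wcw f_*e_u,
\end{align*}
where the displayed middle factor occupies the $i$-th place.
For $r\in\cD^u(x_n)$, put
\[
  P^\perp r:=r-\ip{r,\tilde e_n}\tilde e_n,
  \qquad
  \tilde\beta r:=\frac{f_*r+(\nabla_{\tilde v_n}f_*)\tilde e_n}{\|f_*\tilde e_n\|}
  +(\psi\nabla_{\tilde e}X)_{n+1}.
\]

\section{Finding a conserved quantity of the tangent equations}
\label{s:linear}

\subsection{Replacing $u$-vectors by linear maps}
\hfill\vspace{0.1in}

Let $\cL(x)$ be the space of linear maps $V^u(x)\to T_x\cM$.
For a vector field $Y$, let $\partial Y(x)\in\cL(x)$ be the map $w\mapsto\nabla_wY$.
All traces below are traces of maps from $V^u$ to itself.
For $A\in\cL(x)$ and $y\in T_x\cM$, define
\[
  b(A,y):=(f_*A+\nabla_yf_*)\,f_*^{-1}\big|_{V^u(fx)}\in\cL(fx).
\]

\begin{lemma}[recursion for linear maps]\label{l:matrix}
Let $r_0\in\cD^u(x_0)$ and $r_{n+1}=P^\perp\tilde\beta r_n$.
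There is $R_0\in\cL(x_0)$ such that the recursion
\begin{equation}\label{e:R}
  B_n:=b(R_n,\tilde v_n)+(\psi\,\partial X)_{n+1},\qquad R_{n+1}:=P^\perp B_n
\end{equation}
gives $\ip{\tilde\beta r_n,\tilde e_{n+1}}=\Tr(P^\parallel B_n)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
For $A\in\cL$, put $[A]:=\sum_ie_1\wcw Ae_i\wcw e_u$.
This sum is multilinear and alternating in the $e_i$, so it depends on the basis only through $\tilde e$, and linearly.
Computing in an orthonormal basis gives
\[
  \ip{[A],\tilde e}=\Tr(P^\parallel A),\qquad
  [P^\parallel A]=\Tr(P^\parallel A)\,\tilde e,
  \quad\textnormal{so}\quad P^\perp[A]=[P^\perp A].
\]
At $x_{n+1}$ use the basis $f_*e_i$, whose wedge product is $\|f_*\tilde e_n\|\,\tilde e_{n+1}$.
For $A\in\cL(x_n)$, we get
\[
  \|f_*\tilde e_n\|\,[b(A,y)]
  =\sum_if_*e_1\wcw(f_*A+\nabla_yf_*)e_i\wcw f_*e_u
  =f_*[A]+(\nabla_yf_*)\tilde e_n .
\]
Also $[\partial X]=\nabla_{\tilde e}X$.
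By the definition of $\cD^u$, we can choose $R_0$ with $[R_0]=r_0$.
Induction now gives $r_n=[R_n]$ and $\tilde\beta r_n=[B_n]$.
\end{proof}

\subsection{Contraction and conservation}
\hfill\vspace{0.1in}

\begin{lemma}[contraction]\label{l:contract}
We have $\|(P^\perp f_*)^n\|\le C\lambda^n$.
If $A_n,E_n\in\cL(x_n)$ satisfy $A_0=E_0$ and $A_{n+1}=P^\perp f_*A_nf_*^{-1}+E_{n+1}$, then
\[
  \|A_n\|\le C\sum_{k=0}^n\lambda^{2(n-k)}\|E_k\|.
\]
\end{lemma}

\begin{proof}
Since $V^u$ is invariant, $P^\perp f_*^n$ vanishes on $V^u$.
Hence $(P^\perp f_*)^n=P^\perp f_*^n=P^\perp f_*^nP^s$ for $n\ge1$, which gives the first bound.
The second follows from
$A_n=\sum_{k=0}^n(P^\perp f_*)^{n-k}E_k\,f_*^{-(n-k)}|_{V^u}$.
\end{proof}

Define two continuous covector fields on $K$ by
\[
  \omega(y):=\Tr\big(P^ub(0,y)\big),\qquad
  \nu(y):=\sum_{k\ge0}\omega(f_*^ky^s)-\sum_{k\ge1}\omega(f_*^{-k}y^u).
\]
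Both series converge uniformly for $|y|\le1$, by hyperbolicity.
The conserved quantity is the following linear functional of the pair $(A,y)\in\cL(x)\times T_x\cM$:
\[
  \ell(A,y):=\Tr(P^uA)+\nu(y).
\]
It is continuous in $x$, so $|\ell(A,y)|\le C(\|A\|+|y|)$.

\begin{lemma}[conservation]\label{l:conserve}
$\ell\big(b(A,y),f_*y\big)=\ell(A,y)$.
\end{lemma}

\begin{proof}
Since $P^u$ commutes with $f_*$, and the trace is invariant under conjugation,
\[
  \Tr\big(P^ub(A,y)\big)=\Tr(P^uA)+\omega(y).
\]
Shifting the index in both series gives $\nu(f_*y)=\nu(y)-\omega(y^s)-\omega(y^u)=\nu(y)-\omega(y)$.
Add the two identities.
\end{proof}

\section{Identifying the unstable divergence}
\label{s:div}

\subsection{An equivariant operator}
\hfill\vspace{0.1in}

Call a function on $K$, or a section of $T_K\cM$, \emph{admissible} if it is $C^1$ along every unstable manifold, and both it and its derivative along $V^u$ are bounded and Borel on $K$.
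Restrictions of $C^1$ functions and fields on $\cM$ are admissible.
Admissible fields remain admissible under multiplication by admissible functions, and under $P^\perp$ and $P^\parallel$ by (H1).
By \eqref{e:leibniz}, the same holds for the pushforward $(f_*Y)(fx):=f_*(Y(x))$ and its inverse.
For an admissible field $Y$, define the bounded function
\[
  DY:=\ell(\partial Y,Y)=\Tr(P^u\partial Y)+\nu(Y).
\]

\begin{lemma}[properties of $D$]\label{l:D}
Let $\phi$, $Y$ and $Z$ be admissible, with $Z$ taking values in $V^u$. Then
\begin{enumerate}
\item $D(f_*Y)\circ f=DY$;
\item $D(\phi Y)=\phi\,DY+Y^u(\phi)$;
\item $|DZ-\dv^uZ|\le C|Z|$, where $C$ does not depend on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{e:leibniz} and the symmetry of the Hessian,
\begin{equation}\label{e:jet}
  \partial(f_*Y)\circ f=b(\partial Y,Y).
\end{equation}
Now apply lemma~\ref{l:conserve}.

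(2) We have $\partial(\phi Y)w=\phi\nabla_wY+w(\phi)Y$, and the map $w\mapsto w(\phi)Y^u$ has trace $Y^u(\phi)$.

(3) The divergence within a submanifold is $\dv^uZ=\Tr(P^\parallel\partial Z)$.
Since $P^u=P^\parallel+P^uP^\perp$,
\[
  DZ-\dv^uZ=\Tr(P^uP^\perp\partial Z)+\nu(Z).
\]
Differentiating $P^\perp Z=0$ along $w\in V^u$ gives $P^\perp\nabla_wZ=-(\nabla_wP^\perp)Z$.
Hence $\|P^\perp\partial Z\|\le C|Z|$ by (H1).
\end{proof}

\subsection{Moving tangential fields backward}
\hfill\vspace{0.1in}

\begin{lemma}[mean zero for tangential fields]\label{l:tangent}
If $Z$ is admissible and takes values in $V^u$, then $\rho(DZ)=0$.
\end{lemma}

\begin{remark*}
We integrate by parts against smooth test functions only, so the densities $\sigma_a$ need no regularity.
\end{remark*}

\begin{proof}
Put $g_k:=DZ\circ f^k$.
These functions are uniformly bounded, and $\rho(g_k)=\rho(DZ)$.
By lemma~\ref{l:D}(1), we also have $g_k=D(f_*^{-k}Z)$, where $f_*^{-k}Z$ takes values in $V^u$ and $|f_*^{-k}Z|\le C\lambda^k$.
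Fix a plaque $\cV_a$ and $\chi\in C^1_c(\cV_a)$.
By lemma~\ref{l:D}(3) and the divergence theorem on $\cV_a$,
\[
  \int\chi g_k\,dm_a=-\int(f_*^{-k}Z)(\chi)\,dm_a+O(\lambda^k)\longrightarrow0 .
\]
Since the $g_k$ are uniformly bounded and $C^1_c(\cV_a)$ is dense in $L^1(m_a)$, the left side tends to zero for every $\chi\in L^1(m_a)$.
Take $\chi=1_S\sigma_a$, where $S$ is a Borel subset of the box, and integrate in $a$.
Dominated convergence gives $\int_Sg_k\,d\rho\to0$.
As $K$ is a finite disjoint union of such sets $S$, we get $\rho(DZ)=\lim_k\rho(g_k)=0$.
\end{proof}

\subsection{Moving normal fields forward}
\hfill\vspace{0.1in}

\begin{proposition}[mean zero]\label{p:zero}
$\rho(DY)=0$ for every admissible field $Y$.
\end{proposition}

\begin{proof}
Define admissible fields by $Y^{(0)}:=Y$ and $Y^{(n+1)}:=P^\perp f_*Y^{(n)}$.
The mean $\rho(D\,\cdot\,)$ is unchanged by $f_*$, by lemma~\ref{l:D}(1) and the invariance of $\rho$.
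It is unchanged by $P^\perp=I-P^\parallel$, by lemma~\ref{l:tangent}.
Hence $\rho(DY)=\rho(DY^{(n)})$ for every $n$.
It suffices to show that $Y^{(n)}$ and $\partial Y^{(n)}$ tend to zero uniformly.

Lemma~\ref{l:contract} gives $|Y^{(n)}|\le C\lambda^n$.
Along any orbit in $K$, put $y_n:=Y^{(n)}(x_n)$ and $A_n:=\partial Y^{(n)}(x_n)$.
By \eqref{e:jet} and the product rule,
\[
  A_{n+1}=P^\perp f_*A_nf_*^{-1}+E_{n+1},
  \quad\textnormal{where}\quad
  E_{n+1}w:=P^\perp b(0,y_n)w+(\nabla_wP^\perp)f_*y_n .
\]
By (H1), $\|E_{n+1}\|\le C|y_n|\le C\lambda^n$; also $\|A_0\|\le C$.
So lemma~\ref{l:contract} gives
\[
  \|A_n\|\le C\sum_{k=0}^n\lambda^{2(n-k)}\lambda^k\le C\lambda^n .
\]
The constant does not depend on $x_0$, and $f^nK=K$.
Hence $\|\partial Y^{(n)}\|\le C\lambda^n$ on $K$.
\end{proof}

\begin{corollary}[equivariant divergence formula of Ni and Tong]\label{c:div}
The continuous function $DX$ equals $\dv^u_\sigma X^u$, and
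\[
  U.C.^W=\rho(\psi\,DX)=-\rho\big(X^u(\psi)\big).
\]
\end{corollary}

\begin{proof}
Apply proposition~\ref{p:zero} to $Y=\phi X$.
By lemma~\ref{l:D}(2),
\begin{equation}\label{e:parts}
  \rho\big(\phi\,DX+X^u(\phi)\big)=0\quad\textnormal{for every admissible }\phi .
\end{equation}
To localize this, write a box as $K\cap O$ with $O$ open in $\cM$.
If $\chi\in C^1_c(O)$ and $S$ is a Borel union of plaques of the box, then $\phi=1_S\chi$ is admissible and $X^u(\phi)=1_SX^u(\chi)$.
Since $S$ is arbitrary, the integral in \eqref{e:weak}, with $g=DX$, vanishes for almost every $a$.
The null set can be chosen independently of $\chi$, since $C^1_c(O)$ is separable in the $C^1$ norm.
Every function in $C^1_c(\cV_a)$ extends to one in $C^1_c(O)$, so \eqref{e:weak} holds.
The last equality in the statement is \eqref{e:parts} with $\phi=\psi$.
\end{proof}

\section{Fast formula of the unstable contribution}
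\label{s:fast}

\begin{theorem}[Ni's fast response formula]\label{t:main}
Let $K$ be a transitive Axiom A attractor of a $C^2$ diffeomorphism $f$, with SRB measure $\rho$.
Let $X$ and $\Phi$ be $C^1$, and let $W\ge0$.
For $\rho$-almost every $x_0$ and every $r_0\in\cD^u(x_0)$, the sequence $r_{n+1}=P^\perp\tilde\beta r_n$ satisfies
\[
  U.C.^W=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\ip{\tilde\beta r_n,\tilde e_{n+1}} .
\]
\end{theorem}

\begin{remark*}
(1) The theorem in \cite{fr} is the case where $K$ is mixing, $f$ and $X$ are $C^3$, and $\Phi$ is $C^2$.
(2) Identity \eqref{e:telescope} below holds on every orbit in $K$.
So Ni's sum and the Birkhoff sum of $\psi\,DX$ differ by an amount bounded in $N$, whether or not the orbit is typical.
\end{remark*}

\begin{proof}
Take $R_n$ and $B_n$ from lemma~\ref{l:matrix}, and put $\ell_n:=\ell(R_n,\tilde v_n)$.
The sequence $R_n$ satisfies the recursion of lemma~\ref{l:contract}, with the bounded source
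\[
  E_{n+1}=P^\perp\big(b(0,\tilde v_n)+(\psi\,\partial X)_{n+1}\big).
\]
Hence $R_n$ and $\ell_n$ are bounded in $n$.

We compute $\ell(B_n,\tilde v_{n+1})$ in two ways.
By \eqref{e:v}, \eqref{e:R} and lemma~\ref{l:conserve},
\[
  \ell(B_n,\tilde v_{n+1})
  =\ell\big(b(R_n,\tilde v_n),f_*\tilde v_n\big)+\big(\psi\,\ell(\partial X,X)\big)_{n+1}
  =\ell_n+(\psi\,DX)_{n+1}.
\]
Since $B_n=R_{n+1}+P^\parallel B_n$ and $P^uP^\parallel=P^\parallel$, we also have
\[
  \ell(B_n,\tilde v_{n+1})=\ell_{n+1}+\Tr(P^\parallel B_n)
  =\ell_{n+1}+\ip{\tilde\beta r_n,\tilde e_{n+1}}.
\]
Equating the two expressions and summing over $n$ gives
\begin{equation}\label{e:telescope}
  \sum_{n=0}^{N-1}\ip{\tilde\beta r_n,\tilde e_{n+1}}
  =\sum_{n=1}^{N}(\psi\,DX)(x_n)+\ell_0-\ell_N .
\end{equation}
Divide by $N$.
By Birkhoff's theorem, the right side tends to $\rho(\psi\,DX)$ for all $x_0$ in a set of full measure, which does not depend on $r_0$.
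This limit is $U.C.^W$ by corollary~\ref{c:div}.
\end{proof}

\section{Discussions}
\label{s:discuss}

The proofs in \cite{fr,NT} start from $X^u$ and compute its divergence.
Since $P^u$ is not differentiable, they realize $X^u$ by a motion along $X$ followed by a projection along stable manifolds.
They must then express the Jacobian of this projection and the conditional density as limits over infinite time, differentiate those limits, and control the resulting series.
That is the main analytic work in both proofs.

Here lemma~\ref{l:tangent} and proposition~\ref{p:zero} replace all of that work.
We start from $D$, in which $P^u$ is only a coefficient, and $X^u$ appears at the end as the extra term in the product rule.
The only projection we differentiate is the orthogonal one, and only along unstable manifolds.
No stable manifold is used, and no point outside $K$ is iterated.
The one recursive estimate is lemma~\ref{l:contract}, which is needed in any case to keep Ni's recursion bounded.

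Theorem~\ref{t:main}, like the theorem in \cite{fr}, concerns a fixed $W$.
The differentiability of the SRB measure, and the passage $W\to\infty$ which turns the formula into a statement about that derivative, belong to Ruelle's theorem \cite{Ruelle97,Ruelle03}.
We have neither used nor reproved them.

\begin{thebibliography}{99}

\bibitem{CW}
N.~Chandramoorthy and Q.~Wang.
Efficient computation of linear response of chaotic attractors with one-dimensional unstable manifolds.
\emph{SIAM J. Appl. Dyn. Syst.}, 21, 2022. arXiv:2103.08816.

\bibitem{GL}
S.~Gou\"ezel and C.~Liverani.
Compact locally maximal hyperbolic sets for smooth maps: fine statistical properties.
\emph{J. Differential Geom.}, 79:433--477, 2008.

\bibitem{Jiang}
M.~Jiang.
Differentiating potential functions of SRB measures on hyperbolic attractors.
\emph{Ergodic Theory Dynam. Systems}, 32:1350--1369, 2012.

\bibitem{fr}
A.~Ni.
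Fast differentiation of hyperbolic chaos.
arXiv:2009.00595, 2020.

\bibitem{far}
A.~Ni.
Fast adjoint differentiation of chaos via computing unstable perturbations of transfer operators.
arXiv:2111.07692, 2021.

\bibitem{asl}
A.~Ni.
Backpropagation in hyperbolic chaos via adjoint shadowing.
\emph{Nonlinearity}, 37, 2024. arXiv:2207.06648.

\bibitem{NT}
A.~Ni and Y.~Tong.
Recursive divergence formulas for perturbing unstable transfer operators and physical measures.
\emph{J. Stat. Phys.}, 190, 2023. arXiv:2108.13863.

\bibitem{NTflow}
A.~Ni and Y.~Tong.
Equivariant divergence formula for chaotic flows.
arXiv:2312.12171, 2023.

\bibitem{Ruelle97}
D.~Ruelle.
Differentiation of SRB states.
\emph{Comm. Math. Phys.}, 187:227--241, 1997.

\bibitem{Ruelle03}
D.~Ruelle.
Differentiation of SRB states: correction and complements.
\emph{Comm. Math. Phys.}, 234:185--190, 2003.

\bibitem{Shub}
M.~Shub.
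\emph{Global Stability of Dynamical Systems}.
Springer, New York, 1987.

\bibitem{SW}
A.~A. \'Sliwiak and Q.~Wang.
Space-split algorithm for sensitivity analysis of discrete chaotic systems with unstable manifolds of arbitrary dimension.
arXiv:2109.13313, 2021.

\bibitem{Young}
L.-S. Young.
What are SRB measures, and which dynamical systems have them?
\emph{J. Stat. Phys.}, 108:733--754, 2002.

\end{thebibliography}

\end{document}
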